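# Valuations and the third homology of SL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every eigenspace for the action of $F^\times$ on $H_3(\mathrm{SL}_2(F),\mathbb Z[\frac12])$, for every infinite field $F$, and more generally for local domains with more than 64 residue classes. The eigenspace of a nontrivial character vanishes unless the character comes from a valuation. In that case it is the scissors congruence group of a residue field. This computes $H_3(\mathrm{SL}_2(F),\mathbb Z[\frac12])$ for all global fields, answering a question of Hutchinson. It answers his question about $\mathbb C(t)$ in the negative, and it gives a Gersten-type injectivity theorem for regular local rings.

## 1. Introduction

Put $\Lambda=\mathbb Z[\frac12]$. Call a local domain $A$ *admissible* if its residue field has more than 64 elements. Every infinite field is admissible. Write
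$$H(A)=H_3(\mathrm{SL}_2(A),\Lambda),\qquad H(A)_0=\ker\big(H(A)\to K_3^{\rm ind}(A)[\tfrac12]\big).$$
The map to $K_3^{\rm ind}(A)[\frac12]$ is surjective, so the problem is to compute $H(A)_0$.

Conjugation by $\mathrm{GL}_2(A)$ makes $H(A)$ a module over $R_A=\Lambda[A^\times/A^{\times2}]$. A *character* is a homomorphism $\chi:A^\times\to\{\pm1\}$. For an $R_A$-module $M$, the *eigenspace* $M_\chi$ is the largest quotient on which each square class $\langle u\rangle$ acts as $\chi(u)$. Let $\mathsf P(\kappa)$ be the scissors congruence (pre-Bloch) group of a field $\kappa$, tensored with $\Lambda$.

### Previous results

The problem goes back to a remark of Lichtenbaum on $H_3(\mathrm{SL}_2(\mathbb Q))$, recorded by Sah [Sa]. The best previous results known to me are these.

* For a global field $F$ of odd class number, Hutchinson [H1] constructed a surjection $H(F)_0\to\bigoplus_v\mathsf P(\kappa_v)$. Here $v$ runs over the finite places and $\kappa_v$ is the residue field.
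* In [H3] he proved that it is bijective for $F=\mathbb Q$. He also computed the eigenspace of $(-1)^v$ for any discrete valuation $v$ of a field. He asked for the extension to all global fields, and whether global units act trivially [H3, Remark 1.2]. He also asked whether the analogous map for $\mathbb C(t)$ is bijective [H3, Remark 1.3].
* Cuitun Coronado [CC] proved bijectivity for $\mathbb Q(\sqrt{-m})$ with $m=2,3,7,11$, and for $m=1$ after taking coinvariants under the units.
* For a discrete valuation ring $A$ with large residue field and fraction field $F$, Hutchinson, Mirzaii and Mokari [HMM] computed the cokernel of $H(A)\to H(F)$ and left its injectivity open. Injectivity was known under hypotheses which include that all principal units are squares [H2].

### New results

A *valuation on $A$* means a composite
$$w:A\to \operatorname{Frac}(A/\mathfrak p)\to\Gamma\cup\{\infty\},$$
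where $\mathfrak p$ is a prime ideal and the second map is a surjective Krull valuation. We do not require $w\ge0$ on $A$. Let $\kappa_w$ be the residue field.

A character $\chi$ is *unramified at $w$* if $\chi(u)=1$ for all $u\in A^\times$ with $w(u)=0$. We call $w$ *adapted to $\chi$* if, in addition,

* $w(A^\times)=\Gamma$, and
* for each $\gamma>0$ in $\Gamma$ there is a unit $u$ with $\chi(u)=-1$ and $0<w(u)\le\gamma$.

**Theorem A.** *Let $A$ be admissible and let $\chi\ne1$ be a character.*

1. *If there is no valuation at which $\chi$ is unramified, then $H(A)_\chi=0$.*
2. *Otherwise there is a valuation $w$ adapted to $\chi$, unique up to equivalence, and specialization is an isomorphism $H(A)_\chi\cong\mathsf P(\kappa_w)$.*

There is no restriction on the characteristic, on the rank of $w$, or on the size of $\kappa_w$.

**Theorem B.** *For every global field $F$, specialization is an isomorphism*
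$$H(F)_0\cong\bigoplus_{v\ \mathrm{finite}}\mathsf P(\kappa_v).$$
*Every $a\in F^\times$ whose valuations are all even, in particular every global unit, acts trivially on $H(F)$. As abelian groups,*
$$H_3(\mathrm{SL}_2(F),\mathbb Z[\tfrac12])\cong K_3^{\rm ind}(F)[\tfrac12]\oplus\bigoplus_{v\ \mathrm{finite}}\mathbb Z/(|\kappa_v|+1)_{\rm odd},$$
*where $n_{\rm odd}$ is the odd part of $n$. If $A\subset F$ is the valuation ring of a place $v_0$ with $|\kappa_{v_0}|>64$, the same formula with $v_0$ omitted gives $H(A)$.*

**Theorem C.** *Let $X$ be a smooth projective connected curve over an algebraically closed field $L$. Consider the specialization map*
$$H(L(X))_0\to\bigoplus_{X(L)}\mathsf P(L).$$

1. *It is bijective if $L$ is the algebraic closure of a finite field or of a global field.*
2. *For every other $L$, in particular for $L=\mathbb C$, and for $X=\mathbb P^1$, its kernel contains an element of infinite order.*

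**Theorem D.** *Let $A$ be admissible with fraction field $F$. Suppose that $A$ is regular or is a valuation ring. Then $H(A)_0\to H(F)$ is injective. The whole map $H(A)\to H(F)$ is injective in each of these cases:*

1. *$A$ is a local ring of a smooth variety over an infinite field;*
2. *$A$ is a discrete valuation ring that is equicharacteristic or whose residue field is algebraic over a finite field.*

In case 2 the localization sequence of [HMM, Theorem A] is therefore short exact. Like the previous results listed above, our theorems say nothing about 2-primary torsion.

### Method

Over a local ring, the graph of unimodular vectors is *complete multipartite*, and its parts are the fibres of reduction to the projective line over the residue field. In Hutchinson's paper [H4] this structure is used to pass from a local ring to its pre-Bloch group.

A similar structure appears here. A character puts a sign on each edge of the graph. We show that, after a simple change of signs, the fibres of the symbol map $x\mapsto[x]$ are the parts of a multipartite graph on which all edges are positive (Lemma 3.3). If the eigenspace is nonzero, this excludes one signed configuration of four vertices (§4). That exclusion produces a valuation ring (§5), and the symbol map factors through reduction to its residue field (§6).

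Section 4 was suggested by the classical relation between join decompositions of graphs and induced paths on four vertices. Section 5 adapts the rigid-element method of Ware [Wa] and Arason–Elman–Jacob [AEJ]. No result from either theory is assumed.

## 2. Results quoted from the literature

Let $A$ be admissible with residue field $k$. Put $\langle\!\langle u\rangle\!\rangle=\langle u\rangle-1$, and let $I_A\subset R_A$ be the ideal generated by these elements. Put
$$W=\{x\in A: x,\,1-x\in A^\times\}.$$

Call $x,y\in A$ *adjacent* if $x-y$ is a unit. This is the complete multipartite graph of [H4, §2], restricted to the neighbours of $\infty$. Its parts are the residue classes. For adjacent $x,y\in W$ put
$$p=\frac yx,\qquad r=\frac{1-x}{1-y},\qquad q=pr=\frac{1-x^{-1}}{1-y^{-1}}.$$
These lie in $W$, because
$$1-p=\frac{x-y}{x},\qquad 1-q=\frac{x-y}{x(1-y)},\qquad 1-r=\frac{x-y}{1-y}.\tag{1}$$

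Let $\mathsf{RP}(A)$ be the $R_A$-module with generators $[x]$, $x\in W$, and relations $\langle-1\rangle[x]=[x]$, $[x^{-1}]=-[x]$, and
$$[x]-[y]+\langle x\rangle[p]-\langle x(1-x)\rangle[q]+\langle1-x\rangle[r]=0\qquad(x,y\text{ adjacent}).\tag{2}$$

For any field $\kappa$, define $\mathsf P(\kappa)$ as the $\Lambda$-module with generators $[\xi]$, $\xi\in\mathbb P^1(\kappa)$, and the following relations:

* relation (2) with all square classes replaced by $1$, for distinct $x,y\in\kappa\setminus\{0,1\}$;
* $[\xi]+[\xi^{-1}]=0$ and $[\xi]+[1-\xi]=[0]$, for all $\xi\in\mathbb P^1(\kappa)$.

Thus $[1]=0$, $[\infty]=-[0]$ and $3[0]=0$. For $|\kappa|\ge4$ this is the usual pre-Bloch group tensored with $\Lambda$. Indeed, in that group $[\xi]+[\xi^{-1}]=0$, and $[\xi]+[1-\xi]$ is a constant killed by 3 [Su, §1]. Also $\mathsf P(\mathbb F_2)=\mathbb Z/3$ and $\mathsf P(\mathbb F_3)=0$, as in [H3].

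We use three results of Hutchinson, which build on work of Suslin and Mirzaii.

**(F1)** The map $H(A)\to K_3^{\rm ind}(A)[\frac12]$ is surjective, with kernel $H(A)_0=I_AH(A)$. There is a natural $R_A$-linear map $H(A)\to\mathsf{RP}(A)$ inducing an isomorphism $H(A)_0\cong I_A\mathsf{RP}(A)$. See [H2, Proposition 2.9, Theorem 3.22, Corollary 3.23, Proposition 5.4, Remark 5.6], summarized in [HMM, §1]. For fields see also [H3, Theorem 2.6].

**(F2)** The functors $M\mapsto M_\chi$ are exact. A map of $R_A$-modules is injective, or surjective, if and only if it is so on every eigenspace [H3, Proposition 2.9].

**(F3)** If $\kappa$ is finite, $\mathsf P(\kappa)$ is cyclic of order $(|\kappa|+1)_{\rm odd}$ [H3, Corollary 2.3].

By exactness, $(I_AM)_\chi$ is $0$ for $\chi=1$ and is $M_\chi$ otherwise. Hence
$$H(A)_\chi\cong\mathsf{RP}(A)_\chi\qquad(\chi\neq1).$$

If $\chi(-1)=-1$, this group is zero and $\chi$ is unramified at no valuation, so Theorem A holds.

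**In §§3–6 we fix $\chi\ne1$ with $\chi(-1)=1$, and compute in $M=\mathsf{RP}(A)_\chi$.**

## 3. The signed multipartite graph

Call a unit *even* or *odd* according as $\chi$ takes the value $+1$ or $-1$ on it. The *type* of $x\in W$ is $(\chi(x),\chi(1-x))$.

Let $N$ be the set of elements of type $(-,+)$. Then $V=1-N$ is the set of elements of type $(+,-)$, and $N^{-1}$ is the set of elements of type $(-,-)$. Note that $V^{-1}=V$.

**Lemma 3.1.** *Each of $N$ and $V$ meets at least 16 residue classes.*

*Proof.* The residues of the odd units form either all of $k^\times$ or the nontrivial coset of a subgroup of index 2. So the odd elements of $W$ meet at least 32 classes. These elements form the set $N\cup N^{-1}$. ∎

Whenever we choose $t\in N$ or $t\in V$ subject to a few conditions, we are using this lemma. A condition "$a+t$ is a unit", or "$ut\in W$" for a given unit $u$, excludes one residue class.

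The next lemma is due to Hutchinson [H1, H2]. We include a short proof.

**Lemma 3.2.** *The element $C=[x]+[1-x]$ is independent of $x\in W$, and $3C=0$. Moreover*
$$[x]=C\ \text{ on }N,\qquad [x]=0\ \text{ on }V,\qquad [x]=-C\ \text{ on }N^{-1}.$$

*Proof.* Replacing $(x,y)$ by $(1-x,1-y)$ replaces $(p,q,r)$ by $(r^{-1},q^{-1},p^{-1})$. Adding the two instances of (2) gives $[x]+[1-x]=[y]+[1-y]$ for adjacent $x,y$. Any two elements of $W$ have a common neighbour in $W$, so $C$ is constant. Adding its expressions at $x$, $1/(1-x)$ and $1-1/x$ gives $3C=0$.

Put $\psi(z)=\chi(1-z)(1-\chi(z))[z]$. Exchanging $x$ and $y$ inverts $p,q,r$. Adding these two instances of (2) gives
$$\chi(x)(1-\chi(p))[p]-\chi(x(1-x))(1-\chi(q))[q]+\chi(1-x)(1-\chi(r))[r]=0.$$
By (1), this says
$$\psi(pr)=\psi(r)+\chi(r)\psi(p).$$
Every pair $p,r\in W$ with $pr\in W$ occurs here: take $x=(1-r)/(1-pr)$ and $y=px$.

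If $p$ and $r$ are odd, then $\psi(pr)=0$, so $\psi(p)=\psi(r)$. Given odd $p,p'\in W$, choose $r\in N$ with $pr,p'r\in W$. This gives $\psi(p)=\psi(p')$. Hence $D=\chi(1-z)[z]$ is the same for all odd $z\in W$.

If $z$ has type $(-,-)$, so does $1-z$, and therefore $C=-2D$. Thus $2D=2C$ and $D=C$. This gives the values on $N$ and $N^{-1}$. The value on $V$ follows from $[1-x]=C-[x]$. ∎

For $x\in W$ put $\epsilon(x)=-1$ if $x$ has type $(-,-)$, and $\epsilon(x)=1$ otherwise.

**Lemma 3.3 (multipartite lemma).** *If $x,y\in W$ are adjacent and $[x]\ne[y]$, then*
$$\chi(x-y)=\epsilon(x)\epsilon(y).$$

*Proof.* Suppose that $s=\chi(x-y)$ equals $-\epsilon(x)\epsilon(y)$. We show that $[x]=[y]$. If $x$ and $y$ have the same type, other than $(+,+)$, this is Lemma 3.2. Up to exchanging $x$ and $y$, seven cases remain.

Let $x$ and $y$ have types $(a,b)$ and $(c,d)$. By (1), the types of $p,q,r$ are
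$$(ac,\,as),\qquad(abcd,\,ads),\qquad(bd,\,ds).$$
By (2), $[y]-[x]=a[p]-ab[q]+b[r]$. Lemma 3.2 evaluates the three terms as follows.

| $x$ | $y$ | $s$ | $p$ | $q$ | $r$ | $a[p]$ | $-ab[q]$ | $b[r]$ |
|---|---|---|---|---|---|---|---|---|
| $++$ | $++$ | $-$ | $+-$ | $+-$ | $+-$ | $0$ | $0$ | $0$ |
| $++$ | $-+$ | $-$ | $--$ | $--$ | $+-$ | $-C$ | $C$ | $0$ |
| $++$ | $+-$ | $-$ | $+-$ | $-+$ | $-+$ | $0$ | $-C$ | $C$ |
| $++$ | $--$ | $+$ | $-+$ | $+-$ | $--$ | $C$ | $0$ | $-C$ |
| $+-$ | $-+$ | $-$ | $--$ | $+-$ | $--$ | $-C$ | $0$ | $C$ |
| $+-$ | $--$ | $+$ | $-+$ | $--$ | $+-$ | $C$ | $-C$ | $0$ |
| $-+$ | $--$ | $+$ | $+-$ | $-+$ | $--$ | $0$ | $C$ | $-C$ |

In each row the last three entries sum to zero. ∎

## 4. A path on four vertices kills the eigenspace

Consider the condition
$$(*)\qquad \chi(1-a-b)=1\quad\text{whenever } a,b\in N\text{ and }1-a-b\in A^\times.$$

**Proposition 4.1.** *If $(*)$ fails, then $M=0$.*

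*Proof.* Take $a,b$ violating $(*)$, and put $x=1-a$ and $y=b$. The four points $0,1,x,y$ are pairwise adjacent, and
$$\chi(x)=\chi(1)=\chi(y-1)=1,\qquad \chi(x-1)=\chi(y)=\chi(x-y)=-1.$$
So the even edges form the path $x,0,1,y$.

Lemma 3.3 gives $[x]=[y]$, that is, $C=0$. By Lemma 3.2, every element of
$$S=\{z\in W:[z]\ne0\}$$
therefore has type $(+,+)$. In particular $\epsilon=1$ on $S$. Suppose for a contradiction that there is $z_0\in S$.

*The set $S$ is large.* Let $z\in W$ be adjacent to $z_0$. By (2), one of
$$z,\qquad \frac z{z_0},\qquad\frac{1-z_0^{-1}}{1-z^{-1}},\qquad\frac{1-z_0}{1-z}$$
lies in $S$. The residue of each is an injective function of the residue of $z$, which has at least 62 possible values. So $S$ meets at least 16 residue classes.

Put $S'=\{z\in S:[z]\ne[z_0]\}$. For $z\in S$ we have $[z^{-1}]=-[z]\ne[z]$, so $z$ or $z^{-1}$ lies in $S'$. Hence $S'$ meets at least 8 classes.

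*Moving the path.* Choose $z_1\in S'$ adjacent to $z_0$ such that
$$z_x=z_0+x(z_1-z_0)\quad\text{and}\quad z_y=z_0+y(z_1-z_0)$$
lie in $W$. These conditions exclude at most five classes. By Lemma 3.3, $z_1-z_0$ is even. Therefore
$$\chi(z_i-z_j)=\chi(i-j)\qquad\text{for distinct } i,j\in\{0,1,x,y\}.$$

Suppose $[z_x]\ne[z_1]$. Lemma 3.3 gives $\epsilon(z_x)=\chi(x-1)=-1$. Then $z_x\notin S$, so $[z_x]\ne[z_0]$. Now Lemma 3.3 gives $\epsilon(z_x)=\chi(x)=1$, which is absurd. Hence $[z_x]=[z_1]$.

The same argument, using $\chi(y)=-1$ and $\chi(y-1)=1$, gives $[z_y]=[z_0]$.

Thus $z_x$ and $z_y$ lie in $S$ and have different symbols. Lemma 3.3 gives $\chi(x-y)=1$, a contradiction. So $S$ is empty. ∎

## 5. Constructing the valuation

**Proposition 5.1.** *If $(*)$ holds, then $\chi$ is unramified at some valuation of $\operatorname{Frac}(A)$.*

*Proof.* Let $U$ be the group generated by $V$, and put $Q=\{ah:a\in N,\ h\in V\}$. Elements of $U$ are even and elements of $Q$ are odd.

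*Step 1: $Q\cap W=N$.* Let $a\in N$ and $h\in V$ with $ah\in W$. Write $h^{-1}=1-b$ with $b\in N$. Then $1-ah=h(1-a-b)$ is even by $(*)$, so $ah\in N$.

Conversely, given $a\in N$, choose $t\in V$ with $at\in W$. Then $at\in N$, and $a=(at)t^{-1}\in Q$.

*Step 2: $UQ=Q=-Q$, and every odd unit lies in $Q\cup Q^{-1}$.* Let $a\in N$ and $h,h'\in V$. Choose $t\in V$ such that $at$, $ath$ and $athh'$ lie in $W$. By Step 1 they lie, successively, in $N$. Hence $ahh'=(athh')t^{-1}\in Q$. Since $V=V^{-1}$, this gives $UQ=Q$.

For $a\in N$ we have
$$-a=\big(1-(1-a)^{-1}\big)(1-a)\in NV,$$
so $-Q=Q$. If $u$ is an odd unit, choose $t\in V$ with $ut\in W$. Then $ut\in N\cup N^{-1}$, so $u\in Q\cup Q^{-1}$.

*Step 3: the set $E=\{h+a:h\in U,\ a\in Q\}$ satisfies $1\in E$, $0\notin E$ and $E+Q\subset E$.* We have $1=(1-t)+t$ for any $t\in N$. Also $h+a\neq0$, because $h$ is even and $-a$ is odd.

Next, every unit in $E$ lies in $U$. Indeed, if $h+a$ is a unit, then $-a/h\in Q\cap W=N$, so $h+a=h(1+a/h)\in UV=U$.

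Now let $h\in U$ and $a,b\in Q$. Choose $t\in N$ such that $h+t$, $h+t+a$ and $h+t+a+b$ are units. They lie, successively, in $U$. Therefore
$$h+a+b=(h+t+a+b)+(-t)\in E.$$

*Step 4.* Let $\mathfrak n$ be the set of finite sums of elements of $Q$. It is an additive group by Step 2. By Step 3, $1+\mathfrak n\subset E$, so $-1\notin\mathfrak n$.

By Step 2, $V\mathfrak n\subset\mathfrak n$. Since $N=1-V$, also $N\mathfrak n\subset\mathfrak n$. Hence $Q\mathfrak n\subset\mathfrak n$, and so $\mathfrak n\mathfrak n\subset\mathfrak n$.

Thus $\mathfrak n$ is a proper ideal of the subring $\mathbb Z\cdot1+\mathfrak n$ of $\operatorname{Frac}(A)$. By Chevalley's extension theorem [EP, §3.1], some valuation $w$ of $\operatorname{Frac}(A)$ is positive on $\mathfrak n$. By Step 2, $w(u)\ne0$ for every odd unit $u$. So $\chi$ is unramified at $w$. ∎

Propositions 4.1 and 5.1 prove Theorem A(1).

## 6. The eigenspace of an unramified character

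Suppose $\chi$ is unramified at a valuation $w$ on $A$. Then
$$w>0\ \text{ on }N,\qquad w=0\ \text{ on }V.\tag{3}$$
Indeed, an element $x\in N$ is odd, so $w(x)\ne0$. If $w(x)<0$, the odd unit $(1-x)/x$ would have value $0$.

**Lemma 6.1.** *There is a valuation adapted to $\chi$, and it is unique up to equivalence.*

*Proof.* Put $\Gamma_0=w(A^\times)$. It is nonzero because $\chi\ne1$.

Let $a\in A$. If $w(a)<w(u)$ for some unit $u$, then $w(a)=w(a+u)$. One of $a$ and $a+u$ is a unit, so $w(a)\in\Gamma_0$. Otherwise $w(a)$ exceeds every element of $\Gamma_0$. Replace all values of this second kind by $\infty$. The resulting map is still multiplicative and satisfies the ultrametric inequality. It is therefore a valuation on $A$ with value group $\Gamma_0$, and it is unchanged on units.

Write $\chi=\bar\chi\circ w$, with $\bar\chi:\Gamma_0\to\{\pm1\}$. Divide $\Gamma_0$ by the union of the convex subgroups contained in $\ker\bar\chi$. After this coarsening, $\bar\chi$ is nontrivial on every nonzero convex subgroup. For $\gamma>0$ the interval $[0,\gamma]$ generates a convex subgroup, so $\bar\chi$ is nontrivial on that interval. The valuation is now adapted.

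For uniqueness, let $w$ be any adapted valuation. Given an odd unit $u$, choose $t\in V$ with $ut\in W$. By (3), $w(u)>0$ if and only if $ut\in N$. Since $w$ is adapted, an even unit has positive value if and only if it is a product of two odd units of positive value. So $\chi$ determines $w$ on $A^\times$, up to equivalence.

For a nonunit $a$ and a unit $u$, we have $w(a)\ge w(u)$ if and only if $w(a+u)\ge w(u)$. Since $a+u$ is a unit and $w(A^\times)=\Gamma$, this determines $w(a)$. ∎

For $x\in A$ let $\tilde x\in\mathbb P^1(\kappa_w)$ be its reduction at $w$, with $\tilde x=\infty$ when $w(x)<0$. For fields, the next map is Hutchinson's specialization homomorphism [H1, H3].

**Lemma 6.2.** *If $\chi$ is unramified at $w$, then $[x]\mapsto[\tilde x]$ defines a homomorphism $\mathrm{sp}_w:M\to\mathsf P(\kappa_w)$.*

*Proof.* Only relation (2) needs checking. There are four cases.

*Case $\tilde x=0$.* Here $\chi(1-x)=1$ and $\tilde r=1/(1-\tilde y)$, so $[\tilde x]-[\tilde y]+[\tilde r]=0$. The other two terms cancel because $\tilde p=\tilde q$. Indeed, $\tilde r=1$ if $\tilde y=0$, and otherwise $\tilde p=\tilde q=\infty$.

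*Case $\tilde x=1$.* Here $\chi(x)=1$ and $\tilde p=\tilde y$, so $[\tilde x]-[\tilde y]+[\tilde p]=0$. The other two terms cancel because $\tilde q=\tilde r$. Indeed, $\tilde p=1$ if $\tilde y=1$, and otherwise $\tilde q=\tilde r=0$.

*Case $\tilde x=\infty$.* Here $\chi(x)=\chi(1-x)$ and $\tilde q=1/(1-\tilde y^{-1})$, so $[\tilde x]-[\tilde y]-[\tilde q]=0$. The other two terms cancel because $\tilde r=\tilde p^{-1}$. Indeed, $\tilde q=1$ if $\tilde y=\infty$, and otherwise $\tilde p=0$ and $\tilde r=\infty$.

*Case $\tilde x=\xi\notin\{0,1,\infty\}$.* Here $\chi(x)=\chi(1-x)=1$. If $\tilde y\notin\{\xi,0,1,\infty\}$, we get the five-term relation of $\mathsf P(\kappa_w)$. For $\tilde y=\xi,0,1,\infty$, the triple $(\tilde p,\tilde q,\tilde r)$ is respectively
$$(1,1,1),\quad(0,0,1-\xi),\quad(\xi^{-1},\infty,\infty),\quad(\infty,1-\xi^{-1},0).$$
In each case (2) follows from the other defining relations of $\mathsf P(\kappa_w)$. ∎

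**Proposition 6.3.** *If $w$ is adapted to $\chi$, then $\mathrm{sp}_w$ is an isomorphism.*

*Proof.* *Step 1: each $\xi\in\kappa_w$ has lifts to $A$ in at least 16 residue classes of $A$.* Write $\xi$ as the reduction of $a/b$, with $a,b\in A$ and $w(b)<\infty$. Choose a unit $u$ with $w(u)>w(b)$. Replacing $b$ by $b+u$ does not change the reduction, so we may assume $b$ is a unit. By (3), all the elements $a/b+t$ with $t\in N$ lift $\xi$. Now apply Lemma 3.1.

Elements of $N^{-1}$ reduce to $\infty$. Hence $W\to\mathbb P^1(\kappa_w)$ is surjective.

*Step 2: if $x\in W$ and $\tilde x=0$, then $[x]=C$.* Here $1-x$ is even. If $x$ is odd, then $x\in N$ and Lemma 3.2 applies.

If $x$ is even, choose an odd unit $y$ with $0<w(y)\le w(x)$. The last inequality is strict because $x/y$ is odd. After multiplying $y$ by an element of $V$, we may assume that $y\in W$ and that $y$ is adjacent to $x$. Then $y\in N$ and $\chi(x-y)=\chi(y)=-1$. Lemma 3.3 gives $[x]=[y]=C$.

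It follows that $[x]=0$ if $\tilde x=1$, and $[x]=-C$ if $\tilde x=\infty$.

*Step 3: $[x]$ depends only on $\tilde x$.* Let $x,y\in W$ with $\tilde x=\tilde y\notin\{0,1,\infty\}$. If they are adjacent, then $\tilde p=\tilde q=\tilde r=1$, so $[x]=[y]$ by (2) and Step 2. In general, Step 1 provides a common neighbour in $W$ with the same reduction.

*Step 4.* Define an inverse by $[\tilde x]\mapsto[x]$ for $x\in W$. It sends $[0]$ to $C$, and it respects the relations for $\xi^{-1}$ and $1-\xi$. By Step 1, distinct elements of $\kappa_w\setminus\{0,1\}$ have adjacent lifts $x,y\in W$. Since $\chi(x)=\chi(1-x)=1$, relation (2) for these lifts is the required five-term relation. ∎

This completes the proof of Theorem A.

## 7. Applications

Let $\mathcal V$ be a set of pairwise inequivalent valuations on $A$, each with value group $v(A^\times)=\mathbb Z$. Assume that each unit has value $0$ at almost all $v\in\mathcal V$. Put $\chi_v=(-1)^v$, and let $R_A$ act on $\mathsf P(\kappa_v)$ through $\chi_v$.

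The element $\langle\!\langle u\rangle\!\rangle$ kills $\mathsf P(\kappa_v)$ when $v(u)=0$. So the maps $\mathrm{sp}_v$ define
$$\sigma:H(A)_0\cong I_A\mathsf{RP}(A)\longrightarrow\bigoplus_{v\in\mathcal V}\mathsf P(\kappa_v).$$

**Lemma 7.1.** *The map $\sigma$ is surjective. It is bijective if every valuation $w$ adapted to a nontrivial character either is equivalent to a member of $\mathcal V$ or has $\mathsf P(\kappa_w)=0$.*

*Proof.* Each $v\in\mathcal V$ is adapted to $\chi_v$ and to no other character. By uniqueness in Theorem A, the $\chi_v$ are distinct. So the eigenspace of the target is $\mathsf P(\kappa_v)$ at $\chi_v$, and is zero at all other characters.

By Theorem A, $\sigma$ is bijective at each $\chi_v$. Under the stated hypothesis, all other eigenspaces of the source vanish. Apply (F2). ∎

### Proof of Theorem B

Every nontrivial valuation of a global field is equivalent to a finite place. So Lemma 7.1 gives the first assertion.

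Suppose all valuations of $a$ are even. Then $\langle a\rangle$ acts trivially on $H(F)_0$. It acts as $-1$ on the submodule $\langle\!\langle a\rangle\!\rangle H(F)$ of $H(F)_0$. Hence that submodule is zero.

It remains to split the surjection $\pi:H(F)\to K_3^{\rm ind}(F)[\frac12]$. The group $K_3^{\rm ind}(F)$ is finitely generated [We, Chapter VI]. Choose a finitely generated $\Lambda$-submodule $H'\subset H(F)$ on which $\pi$ is surjective. Then $H'\cap I_FH(F)$ is finitely generated, so it lies in $\sum_{i=1}^n\langle\!\langle a_i\rangle\!\rangle H(F)$ for some $a_i$. It is therefore killed by
$$e=\prod_{i=1}^n\frac{1+\langle a_i\rangle}{2}.$$
Since $\pi e=\pi$, the map $e:H'\to H(F)$ induces a section of $\pi$. With (F3), this gives the formula.

Now let $A$ be the valuation ring of $v_0$. The valuations on $A$ are those of $F$ and the trivial valuation of $\kappa_{v_0}$. Only the places $v\ne v_0$ are nonzero on $A^\times$, and for these $v(A^\times)=\mathbb Z$ by weak approximation. Moreover $K_3^{\rm ind}(A)\cong K_3^{\rm ind}(F)$ by [H2, Theorem 2.1]. So the same argument applies. ∎

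### Proof of Theorem C

First, $\mathsf P(\overline{\mathbb F}_\ell)=0$ for every prime $\ell$. Indeed, it is the colimit of the groups $\mathsf P(\mathbb F_n)$ over the powers $n$ of $\ell$. By (F3), $\mathsf P(\mathbb F_n)$ and $\mathsf P(\mathbb F_{n^2})$ have coprime orders, so the map between them is zero.

(1) Let $w$ be a valuation of $L(X)$ adapted to a nontrivial character. Its value group $\Gamma$ is not 2-divisible. If $w$ is trivial on $L$, it is the valuation at a point of $X$.

Otherwise, the hypothesis on $L$ implies that $w|_L$ has residue field $\overline{\mathbb F}_\ell$ for some $\ell$. Since $w(L^\times)$ is divisible, $\Gamma/w(L^\times)$ is nonzero and torsion-free. Abhyankar's inequality [EP, §3.4] states that
$$\dim_{\mathbb Q}\big(\Gamma/w(L^\times)\big)\otimes\mathbb Q\;+\;\operatorname{trdeg}(\kappa_w/\overline{\mathbb F}_\ell)\le1.$$
It forces $\kappa_w=\overline{\mathbb F}_\ell$, so $\mathsf P(\kappa_w)=0$. Lemma 7.1 applies.

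(2) Now $L$ contains a field $L_0=\mathbb Q$ or $L_0=\mathbb F_\ell(\theta)$, together with an element $a$ transcendental over $L_0$. Put $b=3$ in the first case and $b=\theta$ in the second. With $F=L(t)$, consider
$$\zeta=\langle\!\langle t\rangle\!\rangle\,\Big\langle\!\!\Big\langle \frac{t-a}{t-1}\Big\rangle\!\!\Big\rangle\,[b]\ \in\ I_F\mathsf{RP}(F)\cong H(F)_0.$$
The functions $t$ and $(t-a)/(t-1)$ have disjoint divisors, so $\sigma(\zeta)=0$.

Extend the $a$-adic valuation of $L_0(a)$ to a valuation $w_0$ of $L$. Define a valuation of $F$ by
$$w\Big(\sum c_it^i\Big)=\min_{c_i\ne0}\,(w_0(c_i),i)\ \in\ w_0(L^\times)\times\mathbb Z,$$
with the lexicographic order. Let $\chi$ be the parity of the second coordinate. It is unramified at $w$.

We have $w(t)=w(t-a)=(0,1)$ and $w(t-1)=(0,0)$. Also $w$ is trivial on $L_0$, so $L_0\subset\kappa_w$. Lemma 6.2 gives
$$\mathrm{sp}_w(\zeta)=4[b]\in\mathsf P(\kappa_w).$$
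The standard homomorphism $\mathsf P(\kappa_w)\to\bigwedge^2(\kappa_w^\times\otimes\mathbb Q)$ of [Su, §1] sends $[b]$ to $b\wedge(1-b)$. This is nonzero, because $b$ and $1-b$ are multiplicatively independent. So $\zeta$ has infinite order. ∎

In particular, the integral map in [H3, Remark 1.3] is not injective either.

### Proof of Theorem D

Regard $\mathsf{RP}(F)$ as an $R_A$-module. By (F1) and (F2), the first assertion follows if
$$\mathsf{RP}(A)_\chi\to\mathsf{RP}(F)_\chi$$
is injective for every character $\chi\ne1$ of $A^\times$. By Theorem A we may assume that $\chi$ has an adapted valuation $w$. Say it comes from $K=\operatorname{Frac}(A/\mathfrak p)$ and has value group $\Gamma$.

There is a valuation ring of $F$ that dominates $A_{\mathfrak p}$ and has residue field $K$. If $A$ is a valuation ring, take $A_{\mathfrak p}$ itself. If $A$ is regular, use induction on $\dim A_{\mathfrak p}$: take a regular parameter $f$, and compose the $f$-adic valuation with the valuation constructed for $A_{\mathfrak p}/(f)$.

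Compose this valuation with $w$, to obtain a valuation $v$ of $F$. Its residue field is $\kappa_w$, and its value group $\Gamma'$ contains $\Gamma$ as a convex subgroup. On $A^\times$, the valuations $v$ and $w$ agree, as do their reduction maps.

Since $\Gamma'/\Gamma$ is torsion-free, $\Gamma/2\Gamma\to\Gamma'/2\Gamma'$ is injective. Hence $\chi$ extends to a character $\chi'$ of $F^\times$ that is unramified at $v$. The composite
$$\mathsf{RP}(A)_\chi\to\mathsf{RP}(F)_\chi\to\mathsf{RP}(F)_{\chi'}\xrightarrow{\ \mathrm{sp}_v\ }\mathsf P(\kappa_w)$$
is the isomorphism $\mathrm{sp}_w$. So its first arrow is injective, as required.

By (F1), $H(A)\to H(F)$ is now injective whenever $K_3^{\rm ind}(A)\to K_3^{\rm ind}(F)$ is injective. In case 2 this holds by [H2, Theorem 2.1].

In case 1, let $x\in K_3(A)$, and suppose its image in $K_3(F)$ comes from $y\in K_3^M(F)$. The residues of $y$ at all height-one primes of $A$ vanish, since $K_2^M=K_2$ for fields. The Gersten complex for Milnor K-theory is exact [Ke], so $y$ comes from $K_3^M(A)$. The map $K_3(A)\to K_3(F)$ is injective [Qu, §7], so $x$ also comes from $K_3^M(A)$. Hence $K_3^{\rm ind}(A)\to K_3^{\rm ind}(F)$ is injective. ∎
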